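\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Top}{\operatorname{top}}

\begin{document}
\title[Higher symmetries: complex powers, rigidity, and a gap]
{Higher Symmetries of Powers of the Laplacian:\\
Complex Exponents, Rigidity, and a Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The higher symmetries of $\Delta^k$ on flat space are known for positive
integers~$k$. We determine those of $\Delta^\alpha$ for every non-integral
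complex~$\alpha$. We then allow an arbitrary metric and arbitrary lower order
terms. In each order $s\geq1$ the flat operator has the most symmetries, and
only flat operators attain this number. A non-flat differential operator in
dimension $n\geq3$ misses it by an explicit amount, which grows like
$s^{2n-4}$. This exponent is optimal, and for second order operators with
$n\geq5$ the amount itself is optimal for every~$s$. The examples come from a
classification of the symmetries of all polynomials in the Laplacian of the
sphere.
\end{abstract}
\maketitle

\section{Introduction}
Eastwood~\cite{E} found the symmetry algebra of the Laplacian on $\R^n$ (see
also~\cite{SS}), and Eastwood and Leistner~\cite{EL} found that of its square.
Gover and \v{S}ilhan~\cite{GS} treated all positive integral powers. Other
proofs and further structure are due to Michel~\cite{M} and to Levasseur and
Stafford~\cite{LS}. All this work is conformally flat. On curved manifolds,
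the second order symmetries of the conformal Laplacian are described
in~\cite{MRS}.

We go beyond these results in two directions. First, the classification is
extended to non-integral powers. Second, flatness is dropped. The flat
classification then becomes an upper bound for every operator whose principal
symbol is a power of a metric, and equality in a single order forces flatness.
This covers the Paneitz and GJMS operators of any metric, and also
Dirichlet-to-Neumann maps. We also bound the gap below the maximum. For
differential operators we find its true rate of growth in all cases, but its
exact value only in the cases listed in Theorem~\ref{gap}.

Two ingredients are borrowed. The algebra generated by the conformal Killing
fields on densities of any weight was described by Michel~\cite{M}. What is new
in Theorem~\ref{flat} is that a non-integral power has no other symmetries.
The strategy of filtering at a point and degenerating a curvature to a highest
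weight vector is that of Kruglikov and The~\cite{KT}, who applied it to
automorphisms of parabolic geometries.

\section{Definitions and statements of results}
Throughout, $M$ is a connected smooth manifold of dimension $n\geq3$, and
operators have smooth complex coefficients. Symbols are normalised so that
$\nabla_a=\partial/\partial x^a$ has symbol~$\xi_a$. For a pseudo-Riemannian
metric $g$ put $Q_g=g^{ab}\xi_a\xi_b$. We write $\Delta$ for the Laplacian of
the flat metric of the same signature, and $Q$ for its symbol. Non-zero
constant factors in front of $L$ below are ignored.

\begin{definition}
An operator $L$ on $M$ has type $\alpha$ if its principal symbol is
$Q_g^\alpha$ and one of the following holds.
\begin{itemize}
\item $\alpha$ is a positive integer and $L$ is differential. We put $k=\alpha$.
\item $\alpha\in\C\setminus\Z$, the metric is Riemannian, and $L$ is a classical
pseudodifferential operator, taken modulo smoothing operators. We put
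$k=\infty$.
\end{itemize}
It is flat if near each point $L=\phi\Delta^\alpha\psi$ in suitable
coordinates, for nowhere vanishing functions $\phi$ and~$\psi$.
\end{definition}

\begin{definition}
A symmetry of $L$ is a differential operator $D$ with $LD=\delta L$ for some
differential operator~$\delta$. The trivial symmetries are the operators $AL$
with $A$ differential if $k<\infty$, and only $0$ if $k=\infty$. The algebra of
symmetries modulo trivial ones is $\cB(L)$, and $\cB_s(L)$ consists of the
classes of symmetries of order at most~$s$.
\end{definition}

Let $\g=\mathfrak{so}(n+2,\C)$ be the Lie algebra of complex conformal Killing
fields on~$\R^n$. Write $[a,b]_N$ for the trace-free tensors on $\C^N$ whose
Young diagram has rows of lengths $a\geq b\geq0$. Let $\cK_{m,j}$ be the space
of trace-free symmetric tensor fields $W$ of valence $m$ on $\R^n$ for which
$$\nabla^{(b_0}\cdots\nabla^{b_{2j}}W^{a_1\cdots a_m)}$$
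has zero trace-free part. These generalised conformal Killing tensors are
polynomial. When $\g$ acts by Lie derivative on the symbols $WQ^j$, they form
an irreducible module
\begin{equation}\label{K}\cK_{m,j}\simeq[m+2j,m]_{n+2}.\end{equation}
This follows from~\cite{Le}; see \cite[\S2]{GS}. Put
$$N(s)=\sum_{m+2j\leq s,\ j<k}\dim[m+2j,m]_{n+2}.$$
For $V,V'\in\g$, let $V\circledcirc V'$ and $V\bullet V'$ be the components of
$V\otimes V'$ in $[2,2]_{n+2}$ and $[2,0]_{n+2}$, and let
$\langle V,V'\rangle$ be the Killing form.

\begin{theorem}\label{flat}
Consider $\Delta^\alpha$ on a connected open subset of~$\R^n$. Each
$W\in\cK_{m,j}$ with $j<k$ canonically determines the class of a symmetry
$$D_W=W^{a_1\cdots a_m}\nabla_{a_1}\cdots\nabla_{a_m}\Delta^j
+\mbox{\rm lower order terms},$$
and this gives an isomorphism
$\bigoplus_{m+2j\leq s,\,j<k}\cK_{m,j}\simeq\cB_s(\Delta^\alpha)$.
If $\alpha\notin\Z$, then $\cB(\Delta^\alpha)$ is the quotient of the tensor
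algebra of $\g$ by the ideal generated by the elements
\begin{equation}\label{relations}
V\otimes V'-V\circledcirc V'-V\bullet V'-\tfrac12[V,V']
+\frac{n^2-4\alpha^2}{4n(n+1)(n+2)}\langle V,V'\rangle .
\end{equation}
\end{theorem}

For $k<\infty$ the isomorphism is that of \cite{E,EL,GS}, and the ideal has a
further generating module in degree~$2k$. Our proof treats all $\alpha$
together, because its intermediate steps are needed for the curved results.

\begin{theorem}\label{bound}
Every operator $L$ of type $\alpha$ satisfies
$$\dim\cB_s(L)\leq N(s)\quad\mbox{for all }s,$$
and each point of $M$ determines a filtration of $\cB(L)$ whose graded algebra
embeds in $\cB(\Delta^\alpha)$. If equality holds for one $s\geq1$, then $L$ is
flat. If $L$ is flat and $M$ is simply connected, equality holds for all~$s$.
\end{theorem}

To state the gap, put
$$\gamma_n(s)=\begin{cases}
2s(s+1)&\mbox{if }n=3,\\
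s(s+1)(2s^2+8s+5)/6&\mbox{if }n=4,\\
\sum_{r=1}^s\dim[r,r-1]_{n+1}&\mbox{if }n\geq5.
\end{cases}$$
By Weyl's dimension formula this is a polynomial in $s$ of degree $2n-4$. Call
$L$ \emph{rational} if each homogeneous term of its symbol is a polynomial in
$\xi$ times $Q_g^{\alpha-t}$ for some integer~$t$. Every differential operator
of type $k$ is rational.

\begin{theorem}\label{gap}
If $L$ is rational of type $\alpha$ and is not flat, then
\begin{equation}\label{gapineq}
\dim\cB_s(L)\leq N(s)-\gamma_n(s)\quad\mbox{for all }s\geq1.
\end{equation}
For every $n$ and every finite $k$ there is a non-flat differential operator
$L_k$ of type $k$ on $S^n$ with
$$N(s)-\dim\cB_s(L_k)=O(s^{2n-4}).$$
It gives equality in {\rm(\ref{gapineq})} for $s=1$. If $k=1$ and $n\geq5$, it
gives equality for all~$s$.
\end{theorem}

For example, \cite{EL} finds $(n+1)(n+2)(n^2+5n+12)/12$ independent symmetries
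of $\Delta^2$ of order at most two. No fourth order operator with principal
symbol $Q_g^2$ has more. If $n\geq5$, a non-flat one has at least
$n(n+1)(n+2)/3$ fewer.

Finally, let $\Lambda=(n-1)^2/4-\Delta_{S^n}$ on the unit sphere and let $\chi$
be a monic polynomial of degree $k\geq1$. The GJMS operators are the case
$\chi(\lambda)=\prod_{i=1}^k(\lambda-(i-\frac12)^2)$ of $\chi(\Lambda)$. For
$d\geq0$ define a polynomial in $\lambda=\nu^2$ and $\eta$ by
$$F_d(\lambda,\eta)=\prod_{t=-d,-d+2,\ldots,d}(\eta-2t\nu-t^2).$$
The ring $\C[\lambda,\eta]/(\chi(\lambda),F_d)$ has basis $\lambda^j\eta^i$ with
$j<k$ and $i\leq d$. Give this basis element order $i+2j$, and let
$\mathcal{N}_d$ be the annihilator of $\chi(\lambda+\eta)$ in this ring.

\begin{theorem}\label{sphere}
As a representation of $\mathrm{SO}(n+1)$,
$$\cB_s(\chi(\Lambda))\simeq\bigoplus_{a\geq b\geq0}[a,b]_{n+1}\otimes
\{q\in\mathcal{N}_{a-b}\mbox{ of order at most }s-b\}.$$
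\end{theorem}

\section{The proof of Theorem~\ref{flat}}\label{flatproof}
In this section coefficients are polynomial. The inequality in
Theorem~\ref{bound} will be deduced from the polynomial case alone, and it shows
that smooth coefficients give nothing more.

Let $\cW$ be the algebra of differential operators with polynomial
coefficients, and $\cW_s$ the subspace of order at most~$s$. Since
$\operatorname{ad}\Delta$ is locally nilpotent, we may invert $\Delta$ and define
an automorphism of $\cW[\Delta^{-1}]$ by
\begin{equation}\label{hat}
\widehat D=\Delta^\alpha D\Delta^{-\alpha}
=\sum_{t\geq0}\binom\alpha t(\operatorname{ad}\Delta)^t(D)\,\Delta^{-t}.
\end{equation}
Thus $D\in\cW$ is a symmetry if and only if $\widehat D\in\cW$.

The ring $\cS=\C[x,\xi]/(Q)$ is a domain because $n\geq3$. We identify its
elements of degree $m$ in $\xi$ with trace-free symmetric tensors of
valence~$m$. It carries the derivation $X=2\xi^a\partial/\partial x^a$, and
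$\cK_{m,j}$ is the kernel of $X^{2j+1}$ in valence~$m$.

Each $D\in\cW[\Delta^{-1}]$ is uniquely a finite sum of terms
$W^{a_1\cdots a_m}\nabla_{a_1}\cdots\nabla_{a_m}\Delta^j$ with $W$ trace-free and
$j\in\Z$. We record such a term as $W\tau^j\in\cS[\tau^{\pm1}]$. Its order is
$m+2j$. Define its \emph{height} to be $m+j$ and its \emph{bidegree} to be
$(m+j,j)$, ordered lexicographically. Let $\Top D$ be the term of greatest
bidegree, and $D_-$ the sum of the terms with $j<0$. Call $D\in\cW$
\emph{reduced} if all its terms have $j<k$. Every $D\in\cW_s$ differs from a
unique reduced element of $\cW_s$ by a trivial symmetry.

Suppose that the degree $m$ symbol of $A\in\cW_m$ is $W$ modulo~$Q$. Then
$A\Delta^j$ is $W\tau^j$ plus terms of smaller height, and
$[\Delta,A]\in\cW_{m+1}$ has symbol $XW$ modulo~$Q$. Formula (\ref{hat}), used
also with integral exponents, now gives two rules. First,
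$$\Top(DD')=\Top D\,\Top D'.$$
Second, $D\mapsto\widehat D$ does not raise height, and it acts on the part of
greatest height as $(1+z)^\alpha$, where
$$z(W\tau^j)=(XW)\tau^{j-1}.$$

For $V\in\g$ put $D_V=V^a\nabla_a+\frac{n-2\alpha}{2n}(\nabla_aV^a)$. These are
symmetries. Indeed, translations and rotations commute with~$\Delta$. For a
constant vector $v$, write
$$u=v_ax^a,\quad P=v^a\nabla_a,\quad\rho=x_ax^a,\quad E=x^a\nabla_a,$$
$$K=2u(E-\alpha+n/2)-\rho P.$$
Then $\widehat E=E+2\alpha$, $\widehat u=u+2\alpha P\Delta^{-1}$ and
$\widehat\rho=\rho+\alpha(4E+2n+4\alpha-4)\Delta^{-1}$, so
\begin{equation}\label{Khat}\widehat K=K+4\alpha u.\end{equation}
Let $\cU_s$ be the span of the products of at most $s$ operators~$D_V$.

\begin{lemma}\label{exist}
If $0\neq W\in\cK_{m,j}$, some element of $\cU_{m+2j}$ has top $W\tau^j$.
\end{lemma}
\begin{proof}
Under commutation with the $D_V$, the element $\Delta\in\cU_2$ generates a
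$\g$-module of operators $W'\Delta+{}$(first order) with $W'\in\cK_{0,1}$. A
product of $m$ operators $D_V$ and $j$ of these has top
$V_1\cdots V_mW'_1\cdots W'_j\tau^j$. By the Leibniz rule the coefficient lies
in $\cK_{m,j}$. Such coefficients span a non-zero submodule, which is
everything by~(\ref{K}).
\end{proof}

The next lemma is a classical property of the Pad\'e approximants of
$(1+z)^\alpha$.

\begin{lemma}\label{pade}
Let $0\leq j<k$. If $R\neq0$ is a polynomial of degree at most $j$, the
coefficients of $z^{j+1},\ldots,z^{2j+1}$ in $(1+z)^\alpha R(z)$ are not all
zero. There is such a polynomial $R_j$ with $R_j(0)=1$ for which only the last
of them is non-zero.
\end{lemma}
\begin{proof}
Write $R=\sum_{i\leq j}r_i(1+z)^i$. The derivative of order $j+1$ of
$(1+z)^\alpha R$ is
$$(1+z)^{\alpha-j-1}\sum_{i\leq j}
r_i(\alpha+i)(\alpha+i-1)\cdots(\alpha+i-j)(1+z)^i.$$
As $\alpha\notin\{-j,\ldots,j\}$, the sum is a non-zero polynomial of degree at
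most~$j$, so it is not divisible by $z^{j+1}$. This proves the first statement.
For the second, $j$ linear conditions leave a non-zero solution~$R_j$. If
$R_j(0)=0$, then $R_j/z$ contradicts the first statement for $j-1$.
\end{proof}

\begin{proposition}\label{key}
Let $D\in\cW_s$ be reduced and non-zero. If $D$ is a symmetry, then
$\Top D\in\cK_{m,j}\tau^j$ for some $m,j$, and $D$ is equivalent to an element
of~$\cU_s$. If $D$ is not a symmetry, then
$$\Top(\widehat D_-)=(X^{2f-1}V)\tau^{-f}$$
for some $f\geq1$ and some $V\in\cS$ of valence at most $s-2f+2$.
\end{proposition}
\begin{proof}
Let $\Top D=W\tau^j$ have height $h$, so that $h+j\leq s$. Since $R_i(0)=1$, the
height $h$ part of $D$ can be written as
$$\sum_{i=0}^jR_i(z)(V_i\tau^i),$$
with $V_i$ of valence $h-i$ and $V_j=W$. By Lemma~\ref{pade}, the height $h$
part of $\widehat D_-$ is
$$\sum_{i=0}^j\ \sum_{t\geq2i+1}c_{i,t}(X^tV_i)\tau^{i-t},
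\qquad\mbox{where }c_{i,2i+1}\neq0.$$
Suppose that some $X^{2i+1}V_i$ is non-zero, and let $f-1$ be the least
such~$i$. Then $D$ is not a symmetry and $\Top(\widehat D_-)$ is as stated,
because $h-f+1\leq s-j-f+1\leq s-2f+2$.

Otherwise $W\in\cK_{h-j,j}$. We then subtract the reduced form of the symmetry
given by Lemma~\ref{exist}. This lowers the bidegree, stays in $\cW_s$, and does
not change $\widehat D_-$. Induction on the bidegree finishes the proof.
\end{proof}

Filtering by bidegree, we find that the reduced symmetries in $\cW_s$ form a
space of dimension $N(s)$. Their symbols of degree $s$, modulo $Q^k$, form a
finite-dimensional $\g$-module. The decomposition $\sum W_jQ^j$ of a symbol
into trace-free parts is $\g$-invariant. An irreducible finite-dimensional
module of symbols $WQ^j$, with $W$ of valence $m$, contains a non-zero
translation invariant element. It therefore meets $\cK_{m,j}Q^j$ and so equals
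it. Counting dimensions, we obtain
\begin{equation}\label{symbols}
\begin{array}{c}
\sum_jW_jQ^j\mbox{ is the degree $s$ symbol of a symmetry in $\cW_s$}\\[2pt]
\mbox{if and only if }W_j\in\cK_{s-2j,j}\mbox{ for all }j<k.
\end{array}
\end{equation}
The modules (\ref{K}) are pairwise non-isomorphic. Complete reducibility
therefore gives a unique equivariant lift $W\mapsto D_W$.

Now let $\alpha\notin\Z$. By Proposition~\ref{key}, the tensor algebra maps onto
the symmetry algebra. The composition formula \cite[Theorem~4]{EL}, which holds
on densities of every weight, says for weight $\alpha-n/2$ that the elements
(\ref{relations}) map to zero. Modulo these elements, the associated graded
algebra is a quotient of the symmetric algebra of $\g=\bigwedge^2\C^{n+2}$ by
the Pl\"ucker relations $\bigwedge^4\C^{n+2}$ and the quadratic invariant. The
Pl\"ucker relations alone leave a domain. Its degree $s$ part is the
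$\mathrm{GL}(n+2)$-module with two rows of length $s$, which restricts to
$$\bigoplus_{r=s,s-2,\ldots}\ \bigoplus_{2j\leq r}[r,r-2j]_{n+2}.$$
Dividing by the quadratic invariant leaves the terms with $r=s$. These have
total dimension $N(s)-N(s-1)$, so there are no further relations.\qed

\section{Initial forms and the proof of Theorem~\ref{bound}}
Fix $o\in M$ and coordinates centred at $o$ in which $Q_g=Q$ at~$o$. We use
total symbols for $x$ near $o$ and $\xi$ in a fixed open cone where $Q_g\neq0$.
If $k=\infty$, the cone consists of all non-zero covectors. There $L$ has a
formal inverse, and $D$ is a symmetry if and only if every homogeneous term of
the symbol of $LDL^{-1}$ is polynomial in~$\xi$.

Reduced operators are defined using the flat metric of the coordinates. Let
$k<\infty$. At $o$, and hence near $o$, every polynomial in $\xi$ of degree at
most $s$ is uniquely a reduced one plus a multiple of~$Q_g^k$. By induction on
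the order, an operator of order at most $s$ is, near $o$, uniquely $D+AL$ with
$D$ reduced, and $D$ has order at most~$s$. The same holds with formal power
series as coefficients.

If $t(\xi)$ is homogeneous of degree $d$, say that $x^\varepsilon t(\xi)$ has
\emph{homogeneity} $|\varepsilon|-d$. This is its eigenvalue under
$\operatorname{ad}E$, so it is additive under composition. Taylor expansion at
$o$ gives
\begin{equation}\label{expansion}
L=(1+\Theta_1+\Theta_2+\cdots)\Delta^\alpha,
\end{equation}
where $\Theta_w$ is polynomial in $x$, has homogeneity $w$, and has order at
most~$0$. The \emph{initial form} of a differential operator is the part of
least homogeneity in its Taylor series. By (\ref{expansion}), the initial form
of a symmetry of $L$ is a symmetry of~$\Delta^\alpha$.

\begin{lemma}\label{finite}
There is a ball about $o$ on which a reduced symmetry of order at most $s$ is
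determined by its Taylor series at any one point.
\end{lemma}
\begin{proof}
Write the symbol of $D$ as $\sum y_\beta(x)b_\beta(\xi)$, where the $b_\beta$ are
a homogeneous basis of the reduced polynomials of degree at most~$s$. Give the
derivative $\nabla^\varepsilon y_\beta$ the level $|\varepsilon|-\deg b_\beta$.
Take the term of degree $d$ in the symbol of $LDL^{-1}$, differentiate it
$d+s+1$ times in $x$, and apply a continuous linear functional in $\xi$ that
kills polynomials. This gives a linear equation, with smooth coefficients,
satisfied by every symmetry.

In the composition formula each $x$-derivative lowers the degree in~$\xi$ by
one. Hence these equations involve only derivatives of level at most $s+1$. At
$o$, their parts of level $s+1$ say exactly that a reduced element of $\cW_s$ of
homogeneity $s+1$ is a symmetry of~$\Delta^\alpha$. Such a symmetry is zero by
Proposition~\ref{key}, since homogeneities in $\cU_s$ are at most~$s$.

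Thus finitely many of the equations can be solved, at $o$ and so near $o$, for
all the derivatives of level $s+1$. The finite vector $J$ of derivatives of
level at most $s$ then satisfies a linear system $\nabla_aJ=C_aJ$ with smooth
matrices~$C_a$.
\end{proof}

It follows that the set of points near which a given symmetry is trivial is
open and closed. A locally trivial symmetry is trivial, since $A$ is determined
by~$AL$. So the reduced representative at $o$ of a non-zero class in $\cB_s(L)$
has a non-zero initial form, which is a reduced symmetry of $\Delta^\alpha$
in~$\cW_s$. Filtering by homogeneity gives $\dim\cB_s(L)\leq N(s)$. This also
completes the proof of Theorem~\ref{flat}.

The initial forms of a reduced $D$ and of $AL$ cannot cancel. Hence, within a
class, the initial form of greatest homogeneity is that of the reduced
representative, up to a trivial symmetry of~$\Delta^\alpha$. The filtration is
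therefore multiplicative, and initial forms embed its graded algebra in
$\cB(\Delta^\alpha)$.

If $L$ is flat, Theorem~\ref{flat} shows that the local classes of order at most
$s$ form a locally constant sheaf of rank $N(s)$. It is constant when $M$ is
simply connected. Local representatives of a section are patched by multiplying
them on the left by a partition of unity. This gives the last statement of the
theorem.

For rigidity we isolate the first obstruction to flatness. Put
$$Z_s(\Theta)=\{D\in\cB_s(\Delta^\alpha):
[\Theta,\widehat D]\in\cW+\widehat{\cW_s}\}.$$
When $k<\infty$ we shall always have $\Theta\Delta^k\in\cW_{2k}$. The condition
then depends only on the class of $D$, because for $D=A\Delta^k$ the commutator
is $\Theta\Delta^kA-(A\Theta\Delta^k)\widehat{\ }$.

\begin{lemma}\label{obstruction}
If $L$ is not flat, there is a symbol $\Theta\notin\cW+\widehat{\cW_1}$,
polynomial in $x$, of homogeneity $w\geq1$ and order at most $0$, such that
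$$\dim\cB_s(L)\leq\dim Z_s(\Theta)\quad\mbox{for all }s.$$
Its part of order $0$ is a quadratic form in $\xi$ divided by~$Q$. If $L$ is
rational then $\Theta\in\cW[\Delta^{-1}]$, and if $k<\infty$ then
$\Theta\Delta^k\in\cW_{2k}$.
\end{lemma}
\begin{proof}
Let $\Theta_w$ be the first non-zero term in~(\ref{expansion}). Suppose that
$\Theta_w=\widehat T-T'$ with $T\in\cW_1$ and $T'\in\cW$. We may take both of
homogeneity~$w$. Since $\Theta_w$ and $\widehat T-T$ have order at most $0$, the
difference $T'-T$ is a function. Replacing $L$ by $e^{T'}Le^{-T}$ removes
$\Theta_w$. This replacement is a complex formal change of coordinates, tangent
to the identity, combined with multiplications by formal functions. It
preserves the type of $L$, its rationality, and its formal symmetries modulo
trivial ones, together with their orders. Repeat this step as long as possible.

Suppose that the process stops at $\Theta=\Theta_w\notin\cW+\widehat{\cW_1}$.
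The principal symbol of $L$ is now $(Q+h+\cdots)^\alpha$, with $h$ quadratic in
$\xi$ and of degree $w$ in~$x$. So the order $0$ part of $\Theta$ is
$\alpha h/Q$. Let $D=D_0+D_1+\cdots$ be a reduced formal symmetry of order at
most $s$, arranged by successive homogeneities. The term of $LDL^{-1}$ that
lies $w$ steps above the lowest is
$$\widehat{D_w}+[\Theta,\widehat{D_0}].$$
It belongs to $\cW$, so $D_0\in Z_s(\Theta)$. By Lemma~\ref{finite},
$\cB_s(L)$ embeds in the formal classes, and the inequality follows.

We are free to choose $o$ and the coordinates, and to multiply $L$ locally by
nowhere vanishing functions. Suppose that no choice leads to such a~$\Theta$.
Then at every point the process converges, in the homogeneity filtration, to a
formal equivalence of $L$ with~$\Delta^\alpha$. Hence the Weyl tensor of $g$, or
the Cotton tensor if $n=3$, vanishes everywhere. Locally we may therefore
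assume that $Q_g=Q$.

The formal changes of coordinates are now conformal and tangent to the
identity. Each is the exponential of a conformal Killing field of
homogeneity~$1$, since there are none of higher homogeneity. By (\ref{Khat})
they preserve $\Delta^\alpha$ up to multiplication by functions. So at each
point $L=\phi\Delta^\alpha\phi^{-1}$ for a formal function~$\phi$. The symbol of
$L$ in degree $2\alpha-1$ is then $-2\alpha\,\omega_a\xi^aQ^{\alpha-1}$ for a
smooth one-form $\omega$, whose Taylor series at each point is $d\log\phi$. Thus
$\omega$ is closed, and conjugation by the exponential of a primitive removes
it. After this every $\phi$ is constant and $L=\Delta^\alpha$. So $L$ is flat.
\end{proof}

Suppose now that $L$ is not flat but that $\dim\cB_s(L)=N(s)$ for some
$s\geq1$. Then $E$ and $E^s$ lie in $Z_s(\Theta)$. Since
$[\widehat E,\Theta]=w\Theta$, we have $\Theta\in\cW+\widehat T$ for some
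$T\in\cW$ of homogeneity~$w$. Choose $T$ of least order $m$, and let $t$ be its
principal symbol. By Lemma~\ref{obstruction}, $m\geq2$.

Since $E^s\in Z_s(\Theta)$, the operator
$$[E^s,T]=T\big((E+w)^s-E^s\big)$$
is a symmetry modulo~$\cW_s$. Its order $m+s-1$ exceeds~$s$. So $te^{s-1}$ is
the symbol of a symmetry, where $e=x^a\xi_a$.

We claim that $t=\sum W_jQ^j$ is itself such a symbol. If not, by
(\ref{symbols}) there is a least $j<k$ with $X^{2j+1}W_j\neq0$ in~$\cS$. The
earlier terms, and their products with $e^{s-1}$, are symbols of symmetries, so
we may discard them. Now (\ref{symbols}) and the identity $Xe=2Q=0$ in $\cS$
give
$$0=X^{2j+1}(W_je^{s-1})=e^{s-1}X^{2j+1}W_j.$$
This is impossible in a domain, and the claim follows. Subtracting from $T$ a
symmetry of homogeneity $w$ with symbol $t$ lowers its order, contrary to the
choice of~$T$.\qed

\section{The proof of the inequality in Theorem~\ref{gap}}\label{gapproof}
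We shall put $\Theta$ into a normal form and then find a subspace of dimension
$\gamma_n(s)$ that meets $Z_s(\Theta)$ only in zero.

Fix a Borel subgroup of $\mathrm{SO}(n,\C)$, and take the vector $v$ of
Section~\ref{flatproof} to be a highest weight vector. In particular $v$ is
null. Let $\Omega$ be a rotation field that is a highest weight vector. Denote
the symbols of $P,E,K,\Omega$ by $p,e,\kappa,\mu$, so that $\kappa=2ue-\rho p$.
In $\cS$ we have
$$Xu=2p,\quad X\rho=4e,\quad Xp=Xe=X\kappa=X\mu=0.$$

We use the following fact from classical invariant theory~\cite{KV}. Every
homogeneous highest weight vector in $\C[x,\xi]$ is $\mu^b$ times a polynomial
in $u,p,\rho,e,Q$. For $n\geq4$ the highest weight has the form
$(a,b,0,\ldots,0)$. For $n=4$ this holds up to a reflection, which exchanges
the two possible choices of $\Omega$; we shall use the choice that
fits~$\Theta$. For $n=3$ one may take $b\leq1$, and $b$ is then the parity of
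the total degree minus the highest weight.

The subring $\cR=\C[u,p,\rho,e]$ of $\cS$ is a polynomial ring, as $n\geq3$. On
it, $X$ is the raising operator of an action of $\mathfrak{sl}(2)$ with two
doublets $(u,p)$ and $(\rho,e)$. The lowest weight vectors form the ring
$\cR_0=\C[u,\rho,\kappa]$, so $\cR=\bigoplus_{t\geq0}X^t\cR_0$. Since $X$ is
homogeneous and commutes with rotations, a homogeneous highest weight vector in
$X^{t+1}\cS$ is the image of another of the same weight and total degree. Hence
\begin{equation}\label{notimage}
(\phi+\phi')\mu^b\notin X^{t+1}\cS\quad\mbox{if }
0\neq\phi\in X^t\cR_0\mbox{ and }\phi'\in X^{t+1}\cR,
\end{equation}
where $b\leq1$ if $n=3$.

\begin{lemma}\label{normal}
To prove {\rm(\ref{gapineq})}, it suffices to bound $\dim Z_s(\Theta)$ when
$\Theta$ is a highest weight vector of homogeneity $w$ and
$\Top\Theta=\theta\tau^{-f}$ has one of these forms:
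\begin{itemize}
\item[(A)] $f=1$, $\theta=u^i\rho^{i'}\kappa^{i''}\mu^{b_0}$, and
$w=i+2i'+i''+2$;
\item[(B)] $f\geq2$, $\theta=p^i$, and $w=2f-i\geq1$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\cT\subset\cW[\Delta^{-1}]$ be spanned by the terms $W\tau^{-f}$ with
$1\leq f\leq k$ whose valence $m$ satisfies $m<2f$ or $(m,f)=(2,1)$. It contains
$\cT_0=\{\widehat T_-:T\in\cW_1\}$. For $\Theta$ as in Lemma~\ref{obstruction},
$\Theta_-$ has a non-zero class in $\cT/\cT_0$, and $Z_s(\Theta)$ depends only
on the line through this class.

The Borel subgroup, the complex translations and the dilations generate a
connected solvable group. It acts algebraically on a finite-dimensional
subspace of $\cT/\cT_0$ containing the class. Now $Z_s(\Theta)$ is the kernel of
a linear map depending linearly on~$\Theta$. Its dimension is constant along an
orbit and can only rise on the closure. By Borel's fixed point theorem, we may
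assume that the class is translation invariant, has a definite homogeneity, and
is a highest weight vector.

Choose a representative $\Theta\in\cT$ of least bidegree. Rotations and
dilations preserve bidegrees, so after a projection $\Theta$ is itself a
highest weight vector of definite homogeneity.

Let $f=1$. Then $\theta$ has valence at most~$2$. If $V$ has valence at most $1$
and $XV\neq0$, then $\alpha(XV)\tau^{-1}$ is the top of an element of~$\cT_0$.
So $\theta\notin X\cS$, and we may alter $\theta$ modulo $X\cS$ to lie in
$\cR_0\mu^{b_0}$. Its valence, homogeneity and highest weight then single out
one monomial. This is~(A).

Let $f\geq2$. By Proposition~\ref{key} with $s=1$, every top of an element of
$\cT_0$ involves~$\tau^{-1}$. Since $[\nabla_a,\Theta]\in\cT_0$, it follows that
$\theta$ has constant coefficients. This is~(B).
\end{proof}

Next we compute commutators with~$\Theta$. We have $[\widehat E,\Theta]=w\Theta$
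and $[\Omega,\Theta]=0$. In case (B), $[P,\Theta]$ has smaller bidegree
than~$\Theta$. Formula (\ref{Khat}) with $\alpha$ replaced by $j\in\Z$ shows that
$[\widehat K,\Delta^j]$ is $-4ju\Delta^j$ plus a multiple of $P\Delta^{j-1}$.
Hence $\operatorname{ad}\widehat K$ does not raise bidegrees. On the term of a
given greatest bidegree it acts by the derivation
$$u\mapsto2u^2,\quad\rho\mapsto2u\rho,\quad p,\kappa,\mu\mapsto0,\quad
\tau\mapsto-4u\tau.$$
It sends $\theta\tau^{-f}$ to $\ell u\theta\tau^{-f}$, where $\ell=2i+2i'+4$ in
case (A) and $\ell=4f$ in case~(B).

Let $D$ be a product of the operators $K,E,\Omega$, with $P$ also allowed in
case~(B). Let $\sigma$ be the corresponding monomial in $\kappa,e,\mu,p$. By the
Leibniz rule,
\begin{equation}\label{Y}
\Top[\widehat D,\Theta]=Y\tau^{-f},\qquad
Y=\theta\Big(w\frac{\partial\sigma}{\partial e}
+\ell u\frac{\partial\sigma}{\partial\kappa}\Big),
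\end{equation}
provided $Y\neq0$. Since $u,p,e,\kappa$ are algebraically independent, $Y\neq0$
whenever $\sigma$ involves $e$ or~$\kappa$.

On the other hand, let $D$ be any element of $Z_s(\Theta)$ with
$\Top[\widehat D,\Theta]=Y\tau^{-f}$. This is also the top of
$[\widehat D,\Theta]_-$, so Proposition~\ref{key} shows that
\begin{equation}\label{test}
Y\in X^{2f-1}\cS\quad\mbox{and}\quad Y\mbox{ has valence at most }s+1.
\end{equation}

\smallskip\noindent\emph{The case $w\geq2$.} Consider the symmetries
\begin{equation}\label{list1}
K^d\Omega^b\ \ (d\geq1,\ d+b\leq s),\qquad
K^dE\,\Omega^b\ \ (d\geq0,\ d+b\leq s-1).
\end{equation}
Here and in (\ref{list2}) we take only $b=0$ if $n=3$. We show that the first
condition in (\ref{test}) fails for each of them.

In case (A) the first family gives $Y=d\ell u\kappa^{d-1}\theta\mu^b$, which is
not in $X\cS$ by~(\ref{notimage}). For the second family, the identity
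$$X(u^{i+1}\rho^{i'+1})=2u^i\rho^{i'}\big(\ell ue-(i+1)\kappa\big)$$
shows that $Y\equiv(w+d(i+1))\kappa^d\theta\mu^b$ modulo $X\cS$. Again
$Y\notin X\cS$.

In case (B) we have $2f-1\geq i+1$, so it is enough to show that
$Y\notin X^{i+1}\cS$. The elements $up^i$ and $p^i$ are non-zero multiples of
$X^i(u^{i+1})$ and $X^i(u^i)$. The first family gives
$Y=d\ell up^i\kappa^{d-1}\mu^b$, and (\ref{notimage}) applies. For the second,
$$X^{i+1}(u^{i+1}\rho)=2^{i+1}(i+1)!\,p^i\big(2(i+2)ue-\kappa\big)$$
shows that $Y\equiv\big(w+\frac{2fd}{i+2}\big)p^i\kappa^d\mu^b$ modulo
$X^{i+1}\cS$, and (\ref{notimage}) applies once more.

Two operators in (\ref{list1}) with the same highest weight have different
orders. In a linear combination, the one of greater order supplies the top
in~(\ref{Y}). So no non-zero combination of them lies in $Z_s(\Theta)$.

\smallskip\noindent\emph{The case $w=1$.} We are in case (B) with $i=2f-1\geq3$.
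Use instead the following symmetries, all of order exactly $s$:
\begin{equation}\label{list2}
\begin{array}{ll}
K^dE^{s-d-b}\Omega^b&(d\geq0,\ d+b\leq s,\ b<s),\\[2pt]
PK^{d-1}E^{s-d-b}\Omega^b&(d\geq1,\ d+b\leq s-1).
\end{array}
\end{equation}
For each of them $Y$ is non-zero of valence $i+s-1>s+1$, so (\ref{test}) fails.
Two with the same highest weight have different homogeneities. Their $Y$'s
cannot cancel, so again no non-zero combination lies in $Z_s(\Theta)$.

\smallskip
Both lists consist of linearly independent highest weight vectors. In each, the
weights are $(r,b)$ and $(r-1,b)$ for $0\leq b<r\leq s$, counted with
multiplicity. Let $U\subset\cB_s(\Delta^\alpha)$ be the
$\mathrm{SO}(n,\C)$-module generated by the relevant list. The Borel subgroup
preserves $U\cap Z_s(\Theta)$, and we have shown that this space contains no
highest weight vector. By Lie's theorem it is zero.

For $n\geq5$, the weights with a given $r$ are exactly those in the restriction
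of $[r,r-1]_{n+1}$ to $\mathrm{SO}(n)$. For $n=4$ the module of weight $(a,b)$ has
dimension $(a+1)^2-b^2$. For $n=3$, where $b=0$, it has dimension $2a+1$. In
each case $\dim U=\gamma_n(s)$, which proves~(\ref{gapineq}).\qed

\section{The sphere and the proof of Theorem~\ref{sphere}}
Let $\lambda$ act on operators on $S^n$ by right multiplication by $\Lambda$, and
let $\eta=\operatorname{ad}\Lambda$. These commute, and $\lambda+\eta$ is left
multiplication by~$\Lambda$.

By Theorem~\ref{bound}, $\cB_s(\chi(\Lambda))$ is finite-dimensional. Averaging
over $\mathrm{SO}(n+1)$, we need only find the symmetries that are highest
weight vectors. Their symbols are polynomials on
$T^*S^n=\{\rho=1,\ e=0\}$, where we now use the notation of
Section~\ref{gapproof} on~$\R^{n+1}$. The highest weight symbols of weight
$(a,b)$ have the basis
$$Q^ju^{d-i}p^i\mu^b,\qquad d=a-b,\quad0\leq i\leq d,\quad j\geq0.$$
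For $n=3$ the weights $(a,-b)$ are obtained by reflection.

Put $A=u^d\Omega^b$. The geodesic flow has $\dot u=2p$, $\dot p=-2Qu$ and
$\dot\mu=0$. So the symbol of $\lambda^j\eta^iA$ is a non-zero multiple of
$Q^ju^{d-i}p^i\mu^b$ modulo $Q^{j+1}$. By induction on the order, the operators
$\lambda^j\eta^iA$ with $i\leq d$ are a basis of the highest weight operators of
weight $(a,b)$. The order of a linear combination is the largest $b+i+2j$ that
occurs.

On spherical harmonics of degree $l$, the operator $\Lambda$ has eigenvalue
$\nu^2$ with $\nu=l+(n-1)/2$. The operator $A$ sends them to sums of harmonics of
degrees $l+t$ with $t=-d,-d+2,\ldots,d$. On the corresponding component of $A$,
$\lambda$ acts by $\nu^2$ and $\eta$ by $2t\nu+t^2$. Hence $F_dA=0$.

As $F_d$ is monic of degree $d+1$ in $\eta$, the map $q\mapsto qA$ identifies
$\C[\lambda,\eta]/(F_d)$ with the highest weight operators of weight $(a,b)$. The
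trivial symmetries are the multiples of $\chi(\lambda)$, and $qA$ is a symmetry
exactly when $\chi(\lambda+\eta)q$ is such a multiple. This proves
Theorem~\ref{sphere}.\qed

\medskip
It remains to construct the examples in Theorem~\ref{gap}.

\begin{lemma}\label{orders}
Every non-zero $q\in\mathcal{N}_d$ has order at least~$d$.
\end{lemma}
\begin{proof}
Represent $q$ in the given basis, and let $q_0$ be its part of greatest total
degree in $\lambda$ and~$\eta$. Write $q_0=\lambda^j\eta^iR(\eta/\lambda)$ with
$R(0)\neq0$ and $\deg R\leq j<k$. The parts of greatest total degree in
$\chi(\lambda)$ and $F_d$ are the coprime monomials $\lambda^k$ and~$\eta^{d+1}$.
Therefore
$$(\lambda+\eta)^kq_0\in(\lambda^k,\eta^{d+1}).$$
If $i+2j<d$, the monomials $\lambda^{k+j-t}\eta^{i+t}$ with $j<t\leq2j+1$ lie
outside this ideal. The corresponding coefficients of $(1+z)^kR(z)$ must then
vanish, contrary to Lemma~\ref{pade}.
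\end{proof}

Define
$$L_k=\prod_{i=1}^k(\Lambda-\nu_i^2),\qquad\nu_i=2i-\tfrac12.$$
The choice reflects the existence of ladder operators that shift $\nu$ by
integers (compare~\cite{CHK}). The kernel and cokernel of multiplication by
$\chi(\lambda+\eta)$ have the same dimension, and $\chi$ has simple roots. So
$\dim\mathcal{N}_d$ is the number of pairs $(i,i')$ with
$F_d(\nu_i^2,\nu_{i'}^2-\nu_i^2)=0$. This means that the even integer
$\nu_i-\nu_{i'}$ or the odd integer $\nu_i+\nu_{i'}$ is among
$-d,-d+2,\ldots,d$. Consequently
$$\dim\mathcal{N}_0=k,\qquad\mathcal{N}_1=0,\qquad
\dim\mathcal{N}_d=k^2\ \mbox{ for }d\geq4k-2.$$

By Lemma~\ref{orders}, only weights with $a\leq1$ occur in $\cB_1(L_k)$. This
space therefore consists of the constants and the rotations, and has dimension
$N(1)-(n+1)=N(1)-\gamma_n(1)$. Since $S^n$ is simply connected,
Theorem~\ref{bound} shows that $L_k$ is not flat.

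For general $s$, recall that $[m+2j,m]_{n+2}$ restricts to the sum of the
$[a,b]_{n+1}$ with $m+2j\geq a\geq m\geq b$. Setting $i=m-b$ and $d=a-b$, we see
that $\dim[a,b]_{n+1}$ is counted in $N(s)$ once for each pair $(i,j)$ with
\begin{equation}\label{pairs}
0\leq j<k,\qquad0\leq i\leq d\leq i+2j\leq s-b.
\end{equation}
There are at most $k^2$ such pairs.

Let $d\geq4k-2$. Exactly $k^2$ basis elements $\lambda^j\eta^i$ have order at
least~$d$. By Lemma~\ref{orders}, $\mathcal{N}_d$ projects isomorphically onto
their span, and the projection preserves orders. So the multiplicity of
$[a,b]_{n+1}$ in $\cB_s(L_k)$ is also the number of pairs~(\ref{pairs}). It
follows that
$$N(s)-\dim\cB_s(L_k)\leq k^2\sum_{a\leq s}\ \sum_{0\leq a-b<4k-2}
\dim[a,b]_{n+1}=O(s^{2n-4}),$$
because $\dim[a,a-d]_{n+1}=O(a^{2n-5})$ for fixed~$d$.

When $k=1$ the multiplicities agree for $d=0$ as well, and only $d=1$
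contributes. Thus
$$N(s)-\dim\cB_s(L_1)=\sum_{r=1}^s\dim[r,r-1]_{n+1},$$
which is $\gamma_n(s)$ for $n\geq5$. This completes the proof of
Theorem~\ref{gap}.\qed

\medskip
For $s\geq2$ we have not determined the exact gap when $k\geq2$ or $n\leq4$.

\end{document}
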